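\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title{Minimax principles and Hardy-Dirac inequalities for Coulomb-Dirac operators with arbitrary charge distributions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Co}{\mathsf{C}_0^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\begin{document}

\maketitle

\begin{abstract}
For every $n\geq2$ we prove the Talman and Esteban-S\'er\'e minimax principles for the $n$ dimensional Dirac operator with a non-positive hermitian matrix potential. On the upper and lower spinor components the potential is controlled by the Coulomb potentials of two arbitrary positive measures. The product of their total charges may take any value up to and including $(n-1)^2/4$, and this range is optimal. The proof rests on a sharp Hardy-Dirac inequality with two independent charge distributions. In particular, the point charge is the unique minimiser of the lowest eigenvalue at fixed total charge in every dimension. This was previously known for $n=3$.
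\end{abstract}

\section{Introduction}
Fix an integer $n\geq2$ and set $c:=(n-1)/2$. Let $\bsig=(\sigma_1,\dots,\sigma_n)$ consist of $N\times N$ matrices with
\begin{align}\label{clifford}
\sigma_i^*\sigma_j+\sigma_j^*\sigma_i=2\delta_{ij}.
\end{align}
The free Dirac operator in $\sL^2(\R^n;\C^{2N})$ is
\begin{align*}
D_n(0):=\begin{pmatrix}1&K^*\\K&-1\end{pmatrix},\qquad K:=-\ii\bsig\cdot\nabla .
\end{align*}
The usual operators correspond to $\bsig=(1,\ii)$ for $n=2$ and to the Pauli matrices for $n=3$.

For a finite positive Borel measure $\mu$ on $\R^n$ we write $U_\mu:=\mu*|\cdot|^{-1}$. A pair $\bmu=(\mu_+,\mu_-)$ of such measures with total charges $\nu_\pm:=\mu_\pm(\R^n)>0$ is called \emph{admissible} if
\begin{align}\label{admissible}
\nu_+\nu_-\leq c^2.
\end{align}
An admissible pair is \emph{exceptional} if $\nu_+\nu_-=c^2$ and both measures are concentrated at one and the same point. Otherwise it is \emph{regular}. The class $\mathfrak P_n(\bmu)$ consists of the measurable hermitian $2N\times2N$ matrix functions $V$ with
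\begin{align*}
0\geq V\geq-U,\qquad U:=\diag(U_{\mu_+},U_{\mu_-})\otimes\mathbb I_{\C^N}.
\end{align*}
By the Kato-Herbst inequality $|x|^{-1}\leq C_n\sqrt{-\Delta}$ (Theorem 2.5 in \cite{Herbst}), the quadratic forms $\mathtt d$ and $\mathtt v$ of $D_n(0)$ and $V$ are bounded on $\sH^{1/2}(\R^n;\C^{2N})$.

If $\bmu$ is regular, we let $D_n(V)$ be the operator $D_n(0)+V$ on the domain
\begin{align}\label{domain}
\{\psi\in\sH^{1/2}(\R^n;\C^{2N}):(D_n(0)+V)\psi\in\sL^2(\R^n;\C^{2N})\}.
\end{align}
If $\bmu$ is exceptional, $D_n(V)$ is the strong resolvent limit of $D_n(tV)$ as $t\nearrow1$. Section \ref{Section_Talman} shows that these definitions are consistent and give a self-adjoint operator, whose spectrum in $(-1,1)$ is discrete and does not accumulate at $-1$. We denote by $E_k(V)$ the $k^{\mathrm{th}}$ eigenvalue in $(-1,1)$, in increasing order and with multiplicity. If there are fewer than $k$ eigenvalues, we put $E_k(V):=1$.

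Let $T^+$ and $T^-$ be the projectors onto the upper and the lower $N$ components. Our main result is:
\begin{thm}[Talman minimax principle]\label{Theorem_Talman}
Let $\bmu$ be admissible and $V\in\mathfrak P_n(\bmu)$. Let $\mathfrak F$ be a linear space with $\Co(\R^n\setminus\{0\};\C^{2N})\subset\mathfrak F\subset\sH^{1/2}(\R^n;\C^{2N})$. Then for every $k\in\mathbb N$
\begin{align*}
E_k(V)=\inf_{\substack{\mathfrak M\subset T^+\mathfrak F\\ \dim\mathfrak M=k}}\ \sup_{\psi\in(\mathfrak M\oplus T^-\mathfrak F)\setminus\{0\}}\frac{\mathtt d[\psi]+\mathtt v[\psi]}{\|\psi\|^2}.
\end{align*}
\end{thm}
The constant in \eqref{admissible} cannot be increased, see Remark \ref{Remark_optimal}.

The formula goes back to Talman \cite{Talman}, and rigorous versions were developed in \cite{GS,DES,MM}. Our starting point is Theorem 1 of M\"uller \cite{Mueller}, which is the case $n\in\{2,3\}$, $\mu_+=\mu_-=\nu\delta_0$, $\nu<c$, $\mathfrak F=\sH^{1/2}$. For scalar potentials, Esteban, Lewin and S\'er\'e \cite{ELS} extended it to $\nu=c$ and to all spaces $\mathfrak F$. In \cite{ELS1} they treated $V=-U_\mu$ for $n=3$ and measures without atoms of mass $\geq1$. There the index $k$ may be shifted by levels which have dived into the lower continuum. They excluded this for $\mu(\R^3)\leq2/(\pi/2+2/\pi)$, and the recent work of Ammari and Qiu \cite{AQ} excludes it for $\mu(\R^3)\leq1$. Abstract principles with applications to critical point charges are given in \cite{SST,DES2}.

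Theorem \ref{Theorem_Talman} goes beyond these results in three respects. It covers general charge distributions in every dimension. It allows two unrelated measures, one of which may have a charge larger than $c$. Finally, it applies to all matrix potentials dominated in this way, critical coupling included. We do not treat potentials with a positive part or diving eigenvalues; for these see \cite{ELS,ELS1,DES2}.

The same holds for the splitting introduced in \cite{ES}:
\begin{thm}[Esteban-S\'er\'e minimax principle]\label{Theorem_ES}
Theorem \ref{Theorem_Talman} remains true if $T^+$ and $T^-$ are replaced by the spectral projectors $P^+$ and $P^-$ of $D_n(0)$ for $[1,\infty)$ and $(-\infty,-1]$.
\end{thm}
Both principles are derived from part (a) of the next theorem.
\begin{thm}[Hardy-Dirac inequality and lowest eigenvalue]\label{Theorem_HD}
Let $\bmu$ be admissible and
\begin{align}\label{E_star}
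\gamma:=\sqrt{c^2-\nu_+\nu_-},\qquad E_*:=\frac{(c+\gamma)^2-\nu_+^2}{(c+\gamma)^2+\nu_+^2}\in(-1,1).
\end{align}
\begin{itemize}
\item[(a)] For all $\varphi\in\sH^1(\R^n;\C^N)$ we have
\begin{align}\label{HD}
0\leq\int_{\R^n}\bigg(\frac{|K\varphi|^2}{1+E_*+U_{\mu_-}}+\big(1-E_*-U_{\mu_+}\big)|\varphi|^2\bigg)\dd x.
\end{align}
\item[(b)] Every $V\in\mathfrak P_n(\bmu)$ satisfies $E_1(V)\geq E_*$. The inequality is strict unless $\mu_+$ is concentrated at a point. Equality holds if $\mu_\pm=\nu_\pm\delta_a$ and $V=-U$.
\end{itemize}
\end{thm}
For $\mu_+=\mu_-=\nu\delta_0$, inequality \eqref{HD} is due to \cite{DES,DELV} if $n=3$ and to \cite{Mueller} if $n=2$. For the bound in (b) with one subcritical centre and matrix potentials in $\R^3$, see \cite{CPV}. Equal measures give:
\begin{cor}\label{Corollary}
Let $n\geq2$ and let $\mu$ be a positive measure with total charge $\nu\in(0,(n-1)/2]$. Then
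\begin{align*}
E_1(-U_\mu\otimes\mathbb I_{\C^{2N}})\geq\sqrt{1-\Big(\frac{2\nu}{n-1}\Big)^2},
\end{align*}
with equality if and only if $\mu$ is concentrated at a point.
\end{cor}
For $n=3$ this was conjectured in \cite{ELS2} and proven in \cite{AQ}. To our knowledge Corollary \ref{Corollary} is new for all $n\neq3$, and Theorem \ref{Theorem_HD} with two unrelated measures is new also for $n=3$. In the plane the bound $U_\mu\leq\nu/|\cdot|$ fails even for radial $\mu\neq\nu\delta_0$, so that not even these measures are covered by \cite{Mueller,ELS}.

The proof starts from a two-centre inequality at energy zero, which we derive in the next section. For $n=3$ this is essentially the zero-energy estimate of \cite{AQ}, and we take the use of prolate spheroidal coordinates from there. Ammari and Qiu reach positive energies by separate resolvent estimates for large and small distances of the centres. We use instead an iteration in the coupling constants (Lemma \ref{Lemma_iteration}), which is the main new step. The idea of choosing the lower spinor channel by channel comes from \cite{Mueller}. The minimax formulae are then proven directly. In particular we do not use the abstract principle of \cite{MM}, about whose proof a closability question was raised in \cite{DES2}. Sections \ref{Section_Talman}, \ref{Section_ES} and \ref{Section_HD} contain the proofs of Theorems \ref{Theorem_Talman}, \ref{Theorem_ES} and \ref{Theorem_HD}.

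\section{Angular momentum channel decomposition and a two-centre inequality}
We write $x=r\omega$ with $r=|x|$. By \eqref{clifford} the matrix $\bsig\cdot\omega$ is unitary. Hence the matrices $\sigma_j^*$ also satisfy \eqref{clifford}, and $K^*K=KK^*=-\Delta$. Expanding $(\bsig\cdot x)^*(\bsig\cdot\nabla)$ gives
\begin{align}\label{polar}
\bsig\cdot\nabla=(\bsig\cdot\omega)\Big(\partial_r+\frac{c-A}{r}\Big),\qquad A:=c-\sum_{i<j}\sigma_i^*\sigma_j(x_i\partial_j-x_j\partial_i).
\end{align}
The operator $A$ is symmetric in $\sL^2(\mathbb S^{n-1};\C^N)$ and preserves the spherical harmonics of each degree $\ell$. Let $Y$ be an eigenfunction of degree $\ell$ with eigenvalue $\kappa$. By \eqref{polar}, $r^{\kappa-c}Y$ is annihilated by $K$ and is therefore harmonic in $\R^n\setminus\{0\}$. Thus $\kappa\in\{c+\ell,1-c-\ell\}$, while $\kappa=c$ for $\ell=0$. So $A$ has an orthonormal basis of eigenfunctions, which we call channels. Its spectrum is discrete, and
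\begin{align}\label{A_gap}
|A|\geq c.
\end{align}

For functions $g(r,\omega)$ we set $\partial_\pm g:=\pm\partial_rg-Ag/r$. These two operators are formally adjoint with respect to $\mathrm dr\dd\omega$. We have $\mathrm dx=r^{2c}\dd r\dd\omega$ and
\begin{align}\label{K_radial}
K(r^{-c}g)=-\ii(\bsig\cdot\omega)r^{-c}\partial_+g.
\end{align}

Let $\mathfrak X$ be the space of all $u\in\mathsf C^\infty(\R^n\setminus\{0\};\C^N)$ for which $(1+r)^j(|u|+r|\nabla u|)$ is bounded for every $j$. Cutting off near $0$ and $\infty$ shows that each $u\in\mathfrak X$ is a limit of functions in $\Co(\R^n\setminus\{0\};\C^N)$, both pointwise and in the norm
\begin{align}\label{X_norm}
\Big(\int_{\R^n}\big(r|\nabla u|^2+(1+r)|u|^2\big)\dd x\Big)^{1/2}.
\end{align}

\begin{lem}\label{Lemma_two_centre}
For all $u\in\mathfrak X$ and $b\in\R^n$ we have
\begin{align}\label{two_centre}
\int_{\R^n}\big(r|Ku|^2+(r-1)|u|^2\big)\dd x\geq c\Big(c+\frac{|b|}2\Big)\int_{\R^n}\frac{|u|^2}{|x-b|}\dd x.
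\end{align}
\end{lem}
\begin{proof}
By Fatou's lemma we may assume $b\neq0$. Rotations of $\bsig$ preserve \eqref{clifford}, so we may take $b=(0,\dots,0,2\delta)$ with $\delta>0$. Replacing $\sigma_j$ by $\sigma_n^*\sigma_j$ does not change $|Ku|$. Hence we may assume $\sigma_n=1$, and then $\sigma_j^*=-\sigma_j$ for $j<n$. Affine subspaces of codimension at least two have zero $\sH^1$ capacity. By approximation in \eqref{X_norm} and Fatou's lemma it therefore suffices to treat $u\in\Co(\R^n\setminus\{0,b\};\C^N)$ which, if $n\geq3$, vanish near the $x_n$ axis.

Put $g:=r^cu$. By \eqref{K_radial} the left hand side of \eqref{two_centre} equals
\begin{align}\label{lhs_polar}
\iint\big(r|\partial_rg|^2+r^{-1}|Ag|^2+(r-1)|g|^2\big)\dd r\dd\omega,
\end{align}
because the mixed term is a total derivative in $r$ after integration over $\omega$.

\emph{Step 1: reduction to a half plane.} Let first $n\geq3$. We write $\omega=(\omega'\sin\theta,\cos\theta)$ with $\omega'\in\mathbb S^{n-2}$, $\theta\in(0,\pi)$, and $\rho:=r\sin\theta$. The matrix $J:=\sum_{j<n}\sigma_j\omega'_j$ satisfies $J^*=-J$, $J^2=-1$ and $\bsig\cdot\omega=\ee^{J\theta}$. Formula \eqref{polar} in dimension $n-1$ reads
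\begin{align*}
\sum_{j<n}\sigma_j\partial_j=J\Big(\partial_\rho+\frac{c'-A'}{\rho}\Big),\qquad c':=c-\frac12,\qquad|A'|\geq c'.
\end{align*}
The left hand side and $J(\partial_\rho+c'/\rho)$ are symmetric. Hence $JA'$ is symmetric, i.e., $JA'=-A'J$. Using $\partial_n+J\partial_\rho=\ee^{J\theta}(\partial_r+r^{-1}J\partial_\theta)$ and comparing with \eqref{polar}, we find
\begin{align*}
c-A=J\partial_\theta+c'(1+J\cot\theta)-\frac{\ee^{-J\theta}JA'}{\sin\theta}.
\end{align*}
For $v:=(\sin\theta)^{c'}\ee^{J\theta/2}g$ this becomes
\begin{align}\label{A_axial}
(\sin\theta)^{c'}\ee^{J\theta/2}Ag=-J\Big(\partial_\theta-\frac{A'}{\sin\theta}\Big)v.
\end{align}
We insert \eqref{A_axial} and $\mathrm d\omega=(\sin\theta)^{2c'}\dd\theta\dd\omega'$ into \eqref{lhs_polar}, expand $v$ in eigenfunctions of $A'$ and integrate by parts in $\theta$. With $r_b:=|x-b|$, it then suffices to prove
\begin{align}\label{half_plane}
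\iint_{\rho>0}\bigg(|\nabla v|^2+\Big(\frac{\kappa^2-\kappa\cos\theta}{\rho^2}+1-\frac1r-\frac{c(c+\delta)}{rr_b}\Big)|v|^2\bigg)\dd x_n\dd\rho\geq0
\end{align}
for $|\kappa|\geq c'$ and smooth scalar $v$ with compact support in the open half plane. Here we set $\varsigma:=\sgn\kappa$.

For $n=2$ we write $\omega=(\sin\theta,\cos\theta)$ with $\theta\in[-\pi,\pi]$. Then \eqref{A_axial} holds with $J=\sigma_1$, $c'=0$, $A'=0$, and $v(r,-\pi)=-v(r,\pi)$. Both sides of \eqref{two_centre} split into the contributions of the parts of $v$ which are even and odd in $\theta$. So we need \eqref{half_plane} for $\kappa=0$ and for $v$ which is smooth up to the boundary, has bounded support and vanishes near $0$ and $b$. In the even case $v$ vanishes at $\theta=\pi$, and we set $\varsigma:=1$. In the odd case $v$ vanishes at $\theta=0$, and we set $\varsigma:=-1$.

\emph{Step 2: separation of variables.} We introduce $(\xi,\eta)\in(0,\infty)\times(0,\pi)$ by the conformal map $x_n+\ii\rho=\delta\big(1+\cosh(\xi+\ii\eta)\big)$. The half line $\theta=\pi$ corresponds to $\eta=\pi$, and the half line $\theta=0$ to the two sides $\xi=0$ and $\eta=0$. We have
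\begin{gather*}
r=\delta(\cosh\xi+\cos\eta),\qquad r_b=\delta(\cosh\xi-\cos\eta),\qquad\mathrm dx_n\dd\rho=rr_b\dd\xi\dd\eta,\\
\frac{rr_b}{\rho^2}=\frac1{\sinh^2\xi}+\frac1{\sin^2\eta},\qquad\frac{rr_b\cos\theta}{\rho^2}=\frac{\cosh\xi}{\sinh^2\xi}+\frac{\cos\eta}{\sin^2\eta}.
\end{gather*}
Thus \eqref{half_plane} is equivalent to
\begin{align}\label{strip}
\iint\big(|\partial_\xi v|^2+|\partial_\eta v|^2+(w_1+w_2)|v|^2\big)\dd\xi\dd\eta\geq c(c+\delta)\iint|v|^2\dd\xi\dd\eta,
\end{align}
where
\begin{align*}
w_1(\xi)&:=\frac{\kappa^2-\kappa\cosh\xi}{\sinh^2\xi}+\delta^2\sinh^2\xi-\delta\cosh\xi,\\
w_2(\eta)&:=\frac{\kappa^2-\kappa\cos\eta}{\sin^2\eta}+\delta^2\sin^2\eta+\delta\cos\eta.
\end{align*}

\emph{Step 3: completion of squares.} Let $h:=|\kappa|+1/2\geq c$ and
\begin{align*}
X(\xi):=\frac{h-\varsigma/2}{\sinh\xi}-\delta\sinh\xi,\qquad Y(\eta):=\frac{h\cos\eta-\varsigma/2}{\sin\eta}+\frac\delta2\sin\eta.
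\end{align*}
We expand $|\partial_\xi v-Xv|^2+|\partial_\eta v-Yv|^2\geq0$ and integrate by parts to get
\begin{align*}
\iint\big(|\partial_\xi v|^2+|\partial_\eta v|^2\big)\dd\xi\dd\eta\geq-\iint(X'+X^2+Y'+Y^2)|v|^2\dd\xi\dd\eta.
\end{align*}
The boundary terms vanish for $n=2$ as well. Indeed, in that case $X(0)=Y(0)=0$ if $\varsigma=1$, and $Y(\pi)=0$ if $\varsigma=-1$. On the remaining sides $v$ vanishes, while $X$ and $Y$ have only simple poles. Since $\kappa=\varsigma(h-1/2)$, differentiation gives
\begin{align*}
w_1-X'-X^2&=(2h-\varsigma)\delta+\frac{(1-\varsigma)h}{1+\cosh\xi},\\
w_2-Y'-Y^2&=h^2+\frac34\delta^2\sin^2\eta-\Big(h-\frac12\Big)\delta\cos\eta+\frac{\varsigma\delta}2.
\end{align*}
The sum is at least $h^2+\delta\big(h+(1-\varsigma)/2\big)\geq c(c+\delta)$. This proves \eqref{strip}.
\end{proof}

From now on, a multiplication operator from $\sH^{1/2}$ to $\sL^2$ and its adjoint from $\sL^2$ to $\sH^{-1/2}$ are denoted by the same symbol. For $E\in(-1,1)$ we write $R_0(E):=(D_n(0)-E)^{-1}$. This operator maps $\sH^{-1/2}$ onto $\sH^{1/2}$.

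\begin{lem}\label{Lemma_offdiagonal}
If $\bmu$ is regular, then $\big\|U_{\mu_-}^{1/2}K(1-\Delta)^{-1}U_{\mu_+}^{1/2}\big\|<1$.
\end{lem}
\begin{proof}
For a Schwartz function $\psi=\binom\varphi\chi$ the relation $[K,r]=-\ii\bsig\cdot\omega$ yields
\begin{align*}
\int r|D_n(0)\psi|^2\dd x=\int r\big(|K\varphi|^2+|K^*\chi|^2+|\psi|^2\big)\dd x+2\Re\langle-\ii(\bsig\cdot\omega)\varphi,\chi\rangle.
\end{align*}
The last term is at least $-\|\psi\|^2$. We apply Lemma \ref{Lemma_two_centre} to $K$ and to $K^*$, and take $\psi=R_0(0)r^{-1/2}f$ with $f\in\Co(\R^n\setminus\{0\};\C^{2N})$. The operator $G:=K(1-\Delta)^{-1}$ is a block of $R_0(0)$. By density and translation we obtain
\begin{align*}
\big\||\cdot-b|^{-1/2}G|\cdot-a|^{-1/2}\big\|^2\leq\beta(a,b):=\frac1{c(c+|a-b|/2)}\qquad\text{for all }a,b\in\R^n.
\end{align*}
Integrating the corresponding estimate for the adjoint over $a$ gives
\begin{align*}
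\big\|U_{\mu_+}^{1/2}G^*|\cdot-b|^{-1/2}\big\|^2\leq\int\beta(a,b)\dd\mu_+(a).
\end{align*}
We take adjoints once more and integrate over $b$:
\begin{align*}
\big\|U_{\mu_-}^{1/2}GU_{\mu_+}^{1/2}\big\|^2\leq\iint\beta(a,b)\dd\mu_+(a)\dd\mu_-(b)\leq\frac{\nu_+\nu_-}{c^2}\leq1.
\end{align*}
The double integral equals $1$ only if $\bmu$ is exceptional.
\end{proof}

\section{Proof of Theorem \ref{Theorem_Talman}}\label{Section_Talman}
We first prove \eqref{HD}, then construct $D_n(V)$, and finally identify the minimax levels.

For $p,q>0$ we say that $\mathcal H(p,q)$ holds if
\begin{align}\label{H_pq}
\int_{\R^n}\bigg(\frac{|K\varphi|^2}{1+qU_{\mathfrak m}}+|\varphi|^2-\frac{p|\varphi|^2}{|x-a|}\bigg)\dd x\geq0
\end{align}
for all probability measures $\mathfrak m$, all $a\in\R^n$ and all $\varphi\in\sH^1(\R^n;\C^N)$.

\begin{lem}\label{Lemma_iteration}
(a) $\mathcal H(c,c)$ holds.\\
(b) If $\mathcal H(p_0,q_0)$ holds and $q_0<2c$, then $\mathcal H\big(2c-q_0,\,p_0q_0/(2c-q_0)\big)$ holds.
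\end{lem}
\begin{proof}
Let $p,q>0$ and denote the left hand side of \eqref{H_pq} by $I$. By translation we may take $a=0$. By density in $\sH^1$ we may assume that $f:=r^c\varphi$ has components in finitely many channels only, each of them in $\Co(\R_+)$. We choose $g$ such that
\begin{align}\label{Definition_g}
pf=r\big(\partial_-g-\sgn(A)g\big)=-r\partial_rg-Ag-r\sgn(A)g.
\end{align}
In a channel with eigenvalue $\kappa$ this is a linear first order equation, with homogeneous solution $r^{-\kappa}\ee^{-r\sgn\kappa}$. We take the solution which vanishes near $0$ if $\kappa>0$, and the one which vanishes near $\infty$ if $\kappa<0$. Then $g$ decays exponentially, and $g=O(r^c)$ at $0$ by \eqref{A_gap}. Moreover $u:=r^{-c}g\in\mathfrak X$. We set
\begin{align*}
M:=\sup_{b\in\R^n}\int_{\R^n}\frac{|u|^2}{|x-b|}\dd x<\infty,
\end{align*}
so that $\int U_{\mathfrak m}|u|^2\dd x\leq M$.

For $w>0$ we have $|\partial_+f|^2/w\geq2\Re\langle g,\partial_+f\rangle_{\C^N}-w|g|^2$. With $w=1+qU_{\mathfrak m}$, formula \eqref{K_radial} and an integration by parts give
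\begin{align*}
I\geq\iint\Big(2\Re\langle\partial_-g,f\rangle_{\C^N}-\frac pr|f|^2+|f|^2-|g|^2\Big)\dd r\dd\omega-qM.
\end{align*}
By \eqref{Definition_g},
\begin{align*}
2\Re\langle\partial_-g,pf\rangle_{\C^N}-r^{-1}|pf|^2=r|\partial_-g|^2-r|\sgn(A)g|^2.
\end{align*}
The operator $\sgn(A)$ is unitary on the sphere. As in \eqref{lhs_polar}, the functions $r|\partial_-g|^2$ and $r|\partial_+g|^2$ have the same integral. Hence
\begin{align}\label{Phi}
pI\geq\Phi-pqM,\qquad\Phi:=\iint\big(r|\partial_+g|^2+p|f|^2-(r+p)|g|^2\big)\dd r\dd\omega.
\end{align}
It remains to show $\Phi\geq pqM$ in the two cases.

(a) Let $p=q=c$. We use $|f+\sgn(A)g|^2\geq0$, then \eqref{Definition_g} with an integration by parts, and finally \eqref{A_gap}:
\begin{align*}
\iint c|f|^2\dd r\dd\omega&\geq\iint\big(-2\Re\langle\sgn(A)g,cf\rangle_{\C^N}-c|g|^2\big)\dd r\dd\omega\\
&=\iint\big\langle g,\big(2|A|+2r-\sgn(A)-c\big)g\big\rangle_{\C^N}\dd r\dd\omega\\
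&\geq\iint(c+2r-1)|g|^2\dd r\dd\omega.
\end{align*}
So $\Phi$ is at least the left hand side of \eqref{two_centre}, and Lemma \ref{Lemma_two_centre} gives $\Phi\geq c^2M$.

(b) Let $p=2c-q_0$ and $q=p_0q_0/p$. By \eqref{Definition_g},
\begin{align*}
pf+r\partial_+g=-\big(2A+r\sgn(A)\big)g.
\end{align*}
For fixed $r$, the Cauchy-Schwarz inequality and \eqref{A_gap} therefore imply
\begin{align*}
\int\Big(p|f|^2+\frac{r^2|\partial_+g|^2}{q_0+r}\Big)\dd\omega\geq\int\frac{|pf+r\partial_+g|^2}{2c+r}\dd\omega\geq(2c+r)\int|g|^2\dd\omega.
\end{align*}
We insert this into $\Phi$. Since $r-r^2/(q_0+r)=q_0/(1+q_0/r)$ and $2c-p=q_0$, we get
\begin{align*}
\Phi\geq q_0\int_{\R^n}\Big(\frac{|Ku|^2}{1+q_0/r}+|u|^2\Big)\dd x.
\end{align*}
Now we apply $\mathcal H(p_0,q_0)$ with $\mathfrak m=\delta_0$ and an arbitrary point $b$ in place of $a$. This inequality extends to $u\in\mathfrak X$ by approximation in \eqref{X_norm} and Fatou's lemma. Thus $\Phi\geq q_0p_0M=pqM$.
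\end{proof}

\begin{lem}\label{Lemma_HD}
Inequality \eqref{HD} holds for every admissible $\bmu$.
\end{lem}
\begin{proof}
Define $q_0:=c$ and $q_{j+1}:=(c^2-\gamma^2)/(2c-q_j)$. The map $q\mapsto(c^2-\gamma^2)/(2c-q)$ is increasing on $[c-\gamma,c]$, fixes $c-\gamma$, and is smaller than $q$ on $(c-\gamma,c]$. Hence $q_j\searrow c-\gamma$. The statement $\mathcal H\big((c^2-\gamma^2)/q_j,q_j\big)$ holds for $j=0$ by part (a) of Lemma \ref{Lemma_iteration}, and then for all $j$ by part (b). Dominated convergence gives $\mathcal H(c+\gamma,c-\gamma)$. Since $\mathfrak m$ and $a$ are arbitrary there, a dilation yields
\begin{align*}
\int_{\R^n}\bigg(\frac{|K\varphi|^2}{m+(c-\gamma)U_{\mu_-}/\nu_-}+m|\varphi|^2-\frac{(c+\gamma)|\varphi|^2}{|x-a|}\bigg)\dd x\geq0
\end{align*}
for all $m>0$ and $a\in\R^n$. We take $m:=\sqrt{1-E_*^2}$ and divide by $s:=(c+\gamma)/\nu_+$. By \eqref{E_star},
\begin{align}\label{s_m}
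sm=1+E_*,\qquad m/s=1-E_*,\qquad s(c-\gamma)=\nu_-.
\end{align}
Averaging over $a$ with respect to $\mu_+/\nu_+$ gives \eqref{HD}.
\end{proof}

For $V\in\mathfrak P_n(\bmu)$ we put $W:=-V$ and introduce the Birman-Schwinger operator
\begin{align*}
B_V(E):=W^{1/2}R_0(E)W^{1/2},\qquad E\in(-1,1),
\end{align*}
which is bounded and self-adjoint in $\sL^2$. We note that $U^{1/2}$, and hence $W^{1/2}$, is compact from $\sH^1$ to $\sL^2$. Indeed, if $\psi_j\rightharpoonup0$ in $\sH^1$, then $\int|\psi_j|^2|x-a|^{-1}\dd x$ is bounded uniformly in $j$ and $a$ and tends to zero for each $a$. So dominated convergence applies to the integrals over $a$. For the rest of this section we fix $z\in(-1,E_*)$.

\begin{lem}\label{Lemma_BS}
Let $\bmu$ be admissible and $V\in\mathfrak P_n(\bmu)$. Then $B_V(z)\leq B_V(E_*)\leq1$. If $\bmu$ is regular, then $\max\sigma\big(B_V(z)\big)<1$.
\end{lem}
\begin{proof}
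The set of $h\in\sL^2$ with $f:=U^{1/2}h\in\sL^2$ is dense. For such $h$ let
\begin{align*}
\psi=\binom\varphi\chi:=R_0(E_*)f\in\sH^1,\qquad\chi':=\frac{K\varphi}{1+E_*+U_{\mu_-}},\qquad\psi':=\binom{\varphi}{\chi'}.
\end{align*}
Inserting $f=(D_n(0)-E_*)\psi$ and using \eqref{HD}, we find
\begin{align*}
2\Re\langle f,\psi'\rangle-\langle f,\psi\rangle&=(1-E_*)\|\varphi\|^2+2\Re\langle K\varphi,\chi'\rangle\\
&\quad-(1+E_*)\|\chi'\|^2+(1+E_*)\|\chi-\chi'\|^2\geq\|U^{1/2}\psi'\|^2.
\end{align*}
Therefore
\begin{align*}
\langle h,B_{-U}(E_*)h\rangle=\langle f,\psi\rangle\leq2\Re\langle h,U^{1/2}\psi'\rangle-\|U^{1/2}\psi'\|^2\leq\|h\|^2.
\end{align*}
Multiplication by $C:=W^{1/2}U^{-1/2}$ is a contraction, and $B_V(E)=CB_{-U}(E)C^*$. Thus $B_V(E_*)\leq1$.

The Fourier multiplier $R_0(E_*)-R_0(z)$ has a positive definite symbol. Hence $B_V(z)\leq B_V(E_*)$, and the two forms agree at $h$ only if $W^{1/2}h=0$. So $1$ is not an eigenvalue of $B_V(z)$.

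Finally, $R_0(z)$ differs from the off-diagonal part of $R_0(0)$ by a bounded operator from $\sH^{-1}$ to $\sH^1$. This difference contributes a compact operator to $B_V(z)$. For regular $\bmu$, Lemma \ref{Lemma_offdiagonal} then shows that $\sigma_{\mathrm{ess}}\big(B_V(z)\big)\subset(-1,1)$, and the last claim follows.
\end{proof}

We can now construct $D_n(V)$, using the resolvent formula of \cite{Nenciu} and a monotone limit in the spirit of \cite{Wuest,ELS}. Let $t\in(0,1)$, or let $t=1$ and $\bmu$ be regular. By Lemma \ref{Lemma_BS}, the map $D_n(0)+tV-z:\sH^{1/2}\to\sH^{-1/2}$ has the bounded inverse
\begin{align}\label{resolvent}
R_{tV}:=R_0(z)+R_0(z)W^{1/2}\big(t^{-1}-B_V(z)\big)^{-1}W^{1/2}R_0(z).
\end{align}
The restriction of $R_{tV}$ to $\sL^2$ is bounded, symmetric and injective. So $D_n(tV)$ is self-adjoint on the domain given by \eqref{domain}. The second term of \eqref{resolvent} is compact in $\sL^2$, whence $\sigma_{\mathrm{ess}}\big(D_n(tV)\big)=\R\setminus(-1,1)$. As $z$ was arbitrary,
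\begin{align}\label{gap}
\sigma\big(D_n(tV)\big)\cap(-1,E_*)=\emptyset.
\end{align}
The operators $R_{tV}$ increase with $t$ by \eqref{resolvent}, and they are uniformly bounded in $\sL^2$ by \eqref{gap}. Hence they converge strongly as $t\nearrow1$. For regular $\bmu$ the limit is $R_V$.

For exceptional $\bmu$ we may assume $\mu_\pm=\nu_\pm\delta_0$, and we define $R_V$ as this limit. For $\phi\in\Co(\R^n\setminus\{0\};\C^{2N})$ we have $V\phi\in\sL^2$, and thus $R_V(D_n(0)+V-z)\phi=\phi$. So the self-adjoint operator $R_V$ has dense range and is injective. Consequently $D_n(V):=z+R_V^{-1}$ is a self-adjoint extension of $D_n(0)+V$ defined on these $\phi$. It is the strong resolvent limit of $D_n(tV)$, and therefore \eqref{gap} persists for $t=1$.

We turn to the minimax levels. The projectors $\Lambda^\pm:=T^\pm$ are complementary orthogonal projectors and Fourier multipliers, so they act in every $\sH^s$. Beyond this we use only the following properties:
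\begin{align}
\mathtt d[\chi]&\leq-\|\chi\|^2&&\text{for }\chi\in\mathfrak H_-:=\Lambda^-\sH^{1/2},\label{P1}\\
\langle f,R_0(z)f\rangle&\geq0&&\text{for }f\in\Lambda^+\sH^{-1/2},\label{P2}\\
\|(D_n(0)-1)\varphi\|&\leq\|\nabla\varphi\|&&\text{for }\varphi\in\Lambda^+\sH^1.\label{P3}
\end{align}
Here \eqref{P1} and \eqref{P3} are equalities, and \eqref{P2} holds because the upper left block of $R_0(z)$ is $(1+z)(1-z^2-\Delta)^{-1}$. We put
\begin{align*}
\mathtt a_E[\psi]:=\mathtt d[\psi]+\mathtt v[\psi]-E\|\psi\|^2.
\end{align*}
The minimax level in Theorem \ref{Theorem_Talman} is denoted by $\lambda_k^{\mathfrak F}(V)$, and by $\lambda_k(V)$ if $\mathfrak F=\sH^{1/2}$. These levels are non-decreasing in $V$.

\begin{lem}\label{Lemma_regular}
If $\bmu$ is regular and $V\in\mathfrak P_n(\bmu)$, then $\lambda_k(V)=E_k(V)$ for all $k$.
\end{lem}
\begin{proof}
\emph{Upper bound.} Suppose first that $E_k:=E_k(V)<1$. Let $\Pi$ be the orthogonal projector onto the span $\mathfrak E$ of the first $k$ eigenvectors. Then $\mathtt a_E[\psi]=\mathtt a_E[\Pi\psi]+\mathtt a_E[(1-\Pi)\psi]$ for all $E$ and all $\psi\in\sH^{1/2}$. The form $\mathtt a_{-1}$ is positive definite on $\mathfrak E$, and it is non-positive on $\mathfrak H_-$ by \eqref{P1}. So $\mathfrak M:=\Lambda^+\mathfrak E$ has dimension $k$, and $\mathfrak M\oplus\mathfrak H_-=\mathfrak E+\mathfrak H_-$. For $\phi\in\mathfrak E$ and $\chi\in\mathfrak H_-$ we have
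\begin{align*}
\mathtt a_{E_k}[\phi+\chi]\leq\mathtt a_{E_k}[(1-\Pi)\chi]\leq\mathtt a_{-1}[(1-\Pi)\chi]\leq\mathtt a_{-1}[\chi]\leq0.
\end{align*}
Thus $\lambda_k(V)\leq E_k$.

If $E_k=1$, we take a $k$ dimensional space $\mathfrak M\subset\Lambda^+\sH^1$ of functions with Fourier support in the ball of radius $\varepsilon$ around $0$. By \eqref{P1} and \eqref{P3}, $\mathtt a_1[\psi]\leq2\varepsilon\|\psi\|^2$ on $\mathfrak M\oplus\mathfrak H_-$. Hence $\lambda_k(V)\leq1$.

\emph{Lower bound.} We adapt a standard argument on non-positive subspaces of Krein spaces. Suppose $\lambda_k(V)<E_k$, and choose $E\notin\sigma\big(D_n(V)\big)$ with $\max\{\lambda_k(V),z\}<E<E_k$. There is a $k$ dimensional $\mathfrak M\subset\Lambda^+\sH^{1/2}$ with $\mathtt a_E\leq0$ on $\mathfrak M\oplus\mathfrak H_-$. The map $D_n(0)+V-E:\sH^{1/2}\to\sH^{-1/2}$ is bijective, with the bounded inverse
\begin{align}\label{inverse_E}
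f\mapsto R_Vf+(E-z)\big(D_n(V)-E\big)^{-1}R_Vf.
\end{align}
Hence $\mathtt a_E$ is represented in $\sH^{1/2}$ by a bounded self-adjoint operator with bounded inverse. Let $Q_\pm$ be its positive and negative spectral projectors. There is an equivalent Hilbert norm $\|\cdot\|_*$ on $\sH^{1/2}$ for which $Q_\pm$ are orthogonal and
\begin{align*}
\mathtt a_E[\psi]=\|Q_+\psi\|_*^2-\|Q_-\psi\|_*^2.
\end{align*}
On $\mathfrak M\oplus\mathfrak H_-$ we thus have $\|\psi\|_*^2\leq2\|Q_-\psi\|_*^2$. It follows that $Q_-\mathfrak H_-$ is closed, and that its orthogonal complement $\mathfrak N$ in $Q_-\sH^{1/2}$ has dimension at least $k$.

For $\psi\in\mathfrak N\setminus\{0\}$ we have $\mathtt a_E[\psi]<0$, and $\psi$ is $\mathtt a_E$-orthogonal to $\mathfrak H_-$. The latter means that $f:=(D_n(0)+V-E)\psi$ belongs to $\Lambda^+\sH^{-1/2}$. There are at most $k-1$ eigenvalues of $D_n(V)$ in $(z,E)$. So we can choose $\psi\in\mathfrak N\setminus\{0\}$ such that $R_Vf$ is orthogonal to all corresponding eigenvectors. By \eqref{inverse_E},
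\begin{align*}
\mathtt a_E[\psi]=\langle f,\psi\rangle=\langle f,R_Vf\rangle+(E-z)\Big\langle R_Vf,\frac{D_n(V)-z}{D_n(V)-E}R_Vf\Big\rangle.
\end{align*}
The first term is non-negative by \eqref{resolvent} and \eqref{P2}. The second one is non-negative by the spectral theorem. This contradicts $\mathtt a_E[\psi]<0$.
\end{proof}

\begin{lem}\label{Lemma_limit}
Let $\bmu$ be admissible and $V\in\mathfrak P_n(\bmu)$. Then the spectrum of $D_n(V)$ in $(-1,1)$ is discrete, and for all $k$
\begin{align*}
E_k(V)=\lim_{t\nearrow1}E_k(tV)=\lambda_k(V).
\end{align*}
\end{lem}
\begin{proof}
For $t<1$ the pair $t\bmu$ is regular. By Lemma \ref{Lemma_regular} and \eqref{gap}, $E_k(tV)=\lambda_k(tV)$ decreases as $t\nearrow1$ to a limit $e_k\in[E_*,1]$, and $e_k\geq\lambda_k(V)$.

\emph{Step 1: $e_k=\lambda_k(V)$.} Let $E>\max\{\lambda_k(V),-1\}$. We choose a $k$ dimensional $\mathfrak M$ such that $\mathtt p:=-\mathtt a_E$ is non-negative on $\mathfrak M\oplus\mathfrak H_-$. Let $\psi=\varphi+\chi$ with $\varphi\in\mathfrak M$ and $\chi\in\mathfrak H_-$. By \eqref{P1} we have $|\mathtt v[\chi]|\leq\mathtt p[\chi]\leq2\mathtt p[\psi]+2\mathtt p[\varphi]$. Since $\mathfrak M$ is finite dimensional,
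\begin{align*}
|\mathtt v[\psi]|\leq2|\mathtt v[\varphi]|+2|\mathtt v[\chi]|\leq C_{\mathfrak M}\|\psi\|^2+4\mathtt p[\psi].
\end{align*}
For $t\geq3/4$ this gives
\begin{align*}
\mathtt d[\psi]+t\mathtt v[\psi]-E\|\psi\|^2=-\mathtt p[\psi]+(1-t)|\mathtt v[\psi]|\leq(1-t)C_{\mathfrak M}\|\psi\|^2.
\end{align*}
Hence $e_k\leq E$. As $e_k>-1$, we conclude that $e_k=\lambda_k(V)$.

\emph{Step 2: $e_k\to1$ as $k\to\infty$.} For regular $\bmu$ this follows from Step 1 and Lemma \ref{Lemma_regular}. So let $\mu_\pm=\nu_\pm\delta_0$ with $\nu_+\nu_-=c^2$. We have $E_k(tV)\geq E_k(-tU)$. It is therefore enough to bound, for each $E_0<1$, the number of eigenvalues $E\in(-1,E_0]$ of $D_n(-tU)$ uniformly in $t<1$. This is the classical computation of the Coulomb spectrum. Put
\begin{align*}
m:=\sqrt{1-E^2},\qquad s:=\sqrt{\frac{1+E}{1-E}},\qquad\alpha_\pm:=\frac t2\Big(\nu_+s\pm\frac{\nu_-}s\Big).
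\end{align*}
We write the upper and lower part of an eigenvector as $r^{-c}f$ and $-\ii(\bsig\cdot\omega)r^{-c}g$. By \eqref{K_radial} and its adjoint, the eigenvalue equation reads
\begin{align}\label{radial_system}
\partial_+f=(ms+t\nu_-/r)g,\qquad\partial_-g=(t\nu_+/r-m/s)f.
\end{align}
In a channel with eigenvalue $\kappa$, the functions $F_\pm:=f\pm sg$ satisfy
\begin{align*}
\big(r\partial_r\mp(mr-\alpha_-)\big)F_\pm=(\kappa\mp\alpha_+)F_\mp.
\end{align*}
With $\gamma_\kappa:=\sqrt{\kappa^2-t^2c^2}>0$ it follows that
\begin{align*}
-(rF_\pm')'+\big(m^2r+\gamma_\kappa^2/r\big)F_\pm=m(2\alpha_-\mp1)F_\pm.
\end{align*}
The eigenvector lies in $\sH^{1/2}$, so $F_\pm\in\sL^2(\R_+,(1+1/r)\mathrm dr)$. A non-zero solution in this space is $r^{\gamma_\kappa}\ee^{-mr}$ times a Laguerre polynomial of some degree $j$, and then $2\alpha_-\mp1=2\gamma_\kappa+2j+1$. Thus $\alpha_--\gamma_\kappa\in\mathbb N_0$ in every channel in which the eigenvector does not vanish.

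Now $\gamma_\kappa\geq|\kappa|-c$, and for $E\leq E_0$ the number $\alpha_-$ is bounded above uniformly in $t$. So the channel and the integer $\alpha_--\gamma_\kappa$ range over a finite set which does not depend on $t$. Each choice determines at most one $E$, because $\alpha_-$ is strictly increasing in $E$, and admits at most two independent solutions of \eqref{radial_system}. This is the required bound.

\emph{Step 3: $e_k=E_k(V)$.} For a bounded self-adjoint operator $R$ in $\sL^2$ let
\begin{align*}
\tau_k(R):=\sup_{\dim\mathfrak L=k}\ \min_{f\in\mathfrak L,\ \|f\|=1}\langle f,Rf\rangle.
\end{align*}
This quantity is monotone in $R$ and lower semicontinuous under strong convergence. Hence
\begin{align*}
\tau_k(R_V)=\lim_{t\nearrow1}\tau_k(R_{tV})=\lim_{t\nearrow1}\frac1{E_k(tV)-z}=\frac1{e_k-z}.
\end{align*}
By Step 2 and the Courant-Fischer principle, $\max\sigma_{\mathrm{ess}}(R_V)=1/(1-z)$, and the eigenvalues of $R_V$ above this point are the numbers $1/(e_k-z)$ with $e_k<1$. Together with \eqref{gap} this proves the lemma.
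\end{proof}

It remains to treat a general space $\mathfrak F$. Since $\Lambda^-\mathfrak F$ is dense in $\mathfrak H_-$, the supremum does not change if $\Lambda^-\mathfrak F$ is replaced by $\mathfrak H_-$. Hence $\lambda_k^{\mathfrak F}(V)\geq\lambda_k(V)=E_k(V)$.

For the reverse inequality assume first that $V$ is bounded and $\bmu$ is regular. Then the domain of $D_n(V)$ is $\sH^1$. For $E>E_k(V)$, the proof of the upper bound in Lemma \ref{Lemma_regular} thus provides a $k$ dimensional $\mathfrak M\subset\Lambda^+\sH^1$ with $\mathtt a_E\leq0$ on $\mathfrak M\oplus\mathfrak H_-$. The space $\Co(\R^n\setminus\{0\};\C^{2N})$ is dense in $\sH^1$. So for each $\varepsilon\in(0,1)$ there is a linear map $Z:\mathfrak M\to\Lambda^+\sH^1$ with $\|Z\varphi\|_{\sH^1}\leq\varepsilon\|\varphi\|$ and $(1+Z)\mathfrak M\subset\Lambda^+\mathfrak F$. For $\psi=\varphi+\chi\in\mathfrak M\oplus\mathfrak H_-$ we have $\|\psi+Z\varphi\|\geq(1-\varepsilon)\|\psi\|$ and
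\begin{align*}
\mathtt a_E[\psi+Z\varphi]\leq2\Re\langle(D_n(0)+V-E)Z\varphi,\psi\rangle+\mathtt a_E[Z\varphi]\leq C_{V,E}\,\varepsilon\|\psi\|^2.
\end{align*}
Letting $\varepsilon\searrow0$ and then $E\searrow E_k(V)$, we obtain $\lambda_k^{\mathfrak F}(V)\leq E_k(V)$.

In the general case let $\Theta_j$ be the indicator function of $\{x:\|V(x)\|\leq j\}$, and put $V_j:=\Theta_jV$. The operators $B_{V_j}(z)=\Theta_jB_V(z)\Theta_j\leq1$ converge strongly to $B_V(z)$. For fixed $t<1$, formula \eqref{resolvent} then shows that $R_{tV_j}\to R_{tV}$ strongly. Using $V\leq tV_j$, the bounded case and the lower semicontinuity of $\tau_k$, we get
\begin{align*}
\lambda_k^{\mathfrak F}(V)\leq\limsup_{j\to\infty}E_k(tV_j)\leq E_k(tV).
\end{align*}
By Lemma \ref{Lemma_limit} the right hand side tends to $E_k(V)$ as $t\nearrow1$. This completes the proof of Theorem \ref{Theorem_Talman}.

\section{Proof of Theorem \ref{Theorem_ES}}\label{Section_ES}
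The operators $\Lambda^\pm:=P^\pm$ are complementary orthogonal projectors and Fourier multipliers. On their ranges $D_n(0)$ acts as $\pm\sqrt{1-\Delta}$. This gives \eqref{P1} and \eqref{P2}, while \eqref{P3} follows from $0\leq\sqrt{1+y^2}-1\leq y$ for $y\geq0$. The argument of Section \ref{Section_Talman} uses no other property of the projectors, and so it proves Theorem \ref{Theorem_ES}.

\section{Proof of Theorem \ref{Theorem_HD}}\label{Section_HD}
Part (a) is Lemma \ref{Lemma_HD}, and the bound $E_1(V)\geq E_*$ is \eqref{gap} with $t=1$.

Let $\mu_\pm=\nu_\pm\delta_a$, where we may take $a=0$, and suppose $\gamma>0$. With $m$ and $s$ as in \eqref{s_m}, the functions $f=r^\gamma\ee^{-mr}$ and $g=-f/s$ solve \eqref{radial_system} for $t=1$ in a channel with $\kappa=c$. The corresponding spinor lies in $\sH^{1/2}$ because $\gamma>0$. Hence $E_1(-U)=E_*$. For $\gamma=0$ the same equality follows from Lemma \ref{Lemma_limit} and the continuity of \eqref{E_star} in $\nu_\pm$.

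Suppose now that $\mu_+$ is not concentrated at a point. Then $\bmu$ is regular. Since $E_1(V)\geq E_1(-U)$, it suffices to consider $V=-U$. Assume that $\binom\varphi\chi\in\sH^{1/2}$ is an eigenvector with eigenvalue $E_*$. By \eqref{P1} with $\Lambda^\pm=T^\pm$ we have $\varphi\neq0$. For $\phi\in\sH^{1/2}(\R^n;\C^N)$ and $a\in\R^n$ we define
\begin{align*}
S[\phi]:=\sup_{\chi'\in\sH^{1/2}}\mathtt a_{E_*}\bigg[\binom{\phi}{\chi'}\bigg],\qquad w_a:=U_{\mu_+}-\frac{\nu_+}{|\cdot-a|}.
\end{align*}
Adding the eigenvector to its argument does not change $\mathtt a_{E_*}$. Therefore
\begin{align}\label{S_upper}
S[\varphi+\zeta]=S[\zeta]\leq\frac{\|K\zeta\|^2}{1+E_*}+2\|\zeta\|^2\qquad\text{for }\zeta\in\sH^1(\R^n;\C^N).
\end{align}
We claim that for all $a$ and $\phi$
\begin{align}\label{S_lower}
S[\phi]+\int_{\R^n}w_a|\phi|^2\dd x\geq0.
\end{align}
Let $\mathtt p$ be the form $-\mathtt a_{E_*}$ for the potential $V_a:=-\diag(\nu_+/|\cdot-a|,U_{\mu_-})\otimes\mathbb I_{\C^N}$. If \eqref{S_lower} fails, then on $\C\binom\phi0\oplus\mathfrak H_-$ the form $\mathtt p[\psi]$ dominates a positive multiple of $\|T^+\psi\|^2$. Because
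\begin{align*}
(1+E_*)\|T^-\psi\|^2\leq\mathtt p[T^-\psi]\leq2\mathtt p[\psi]+2\mathtt p[T^+\psi],
\end{align*}
it then dominates a positive multiple of $\|\psi\|^2$. Theorem \ref{Theorem_Talman} gives $E_1(V_a)<E_*$. This contradicts \eqref{gap} for the admissible pair $(\nu_+\delta_a,\mu_-)$, and \eqref{S_lower} follows.

By \eqref{S_lower} and \eqref{S_upper} with $\zeta=0$, the function $a\mapsto\int w_a|\varphi|^2\dd x$ is non-negative. Its integral with respect to $\mu_+$ is zero. So it vanishes $\mu_+$-almost everywhere, and in particular at two distinct points $a_1,a_2$. For $j\in\{1,2\}$, $\zeta\in\Co(\R^n;\C^N)$ and $\varepsilon\in\C$, we apply \eqref{S_upper} and \eqref{S_lower} to $\varphi+\varepsilon\zeta$ and obtain
\begin{align*}
0\leq2\Re\int_{\R^n}w_{a_j}\langle\varphi,\varepsilon\zeta\rangle_{\C^N}\dd x+O(|\varepsilon|^2).
\end{align*}
Hence $w_{a_1}\varphi=w_{a_2}\varphi=0$. Since $w_{a_1}\neq w_{a_2}$ almost everywhere, we get $\varphi=0$, a contradiction. This proves Theorem \ref{Theorem_HD}. Corollary \ref{Corollary} follows because $E_*=\gamma/c$ if $\nu_+=\nu_-$.

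\begin{rem}\label{Remark_optimal}
Let $\nu_+\nu_->c^2$ and $\mu_\pm=\nu_\pm\delta_0$. Then Theorem \ref{Theorem_Talman} fails for some bounded $V$ with $0\geq V\geq-U$. To see this, let $Y$ be a normalised constant spinor on $\mathbb S^{n-1}$ and $\varphi=r^{-c}f(r)Y$ with $f\in\Co(\R_+)$. By \eqref{K_radial},
\begin{align*}
\int_{\R^n}\Big(\frac r{\nu_-}|K\varphi|^2-\frac{\nu_+}r|\varphi|^2\Big)\dd x=\frac1{\nu_-}\int_0^\infty\Big(r|f'|^2-\frac{\nu_+\nu_--c^2}r|f|^2\Big)\dd r.
\end{align*}
This is negative if $f$ varies slowly as a function of $\ln r$. It is invariant under $f\mapsto f(\cdot/\varepsilon)$, so it is smaller than $-2\|\varphi\|^2$ after a suitable dilation. Let $V=-U$ on the support of $\varphi$ and $V=0$ elsewhere. Then $\mathtt a_{-1}\leq0$ on $\C\binom\varphi0\oplus T^-\sH^{1/2}$, and the first minimax level is at most $-1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AQ}
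Habib Ammari and Jiayu Qiu.
\newblock The concentration conjecture for Dirac-Coulomb operators.
\newblock Preprint, arXiv:2610.28193, 2026.

\bibitem{CPV}
Biagio Cassano, Fabio Pizzichillo, and Luis Vega.
\newblock A Hardy-type inequality and some spectral characterizations for the Dirac-Coulomb operator.
\newblock {\em Revista Matem\'atica Complutense}, 33:1--18, 2020.

\bibitem{DELV}
Jean Dolbeault, Maria~J. Esteban, Michael Loss, and Luis Vega.
\newblock An analytical proof of Hardy-like inequalities related to the Dirac operator.
\newblock {\em Journal of Functional Analysis}, 216(1):1--21, 2004.

\bibitem{DES}
Jean Dolbeault, Maria~J. Esteban, and \'Eric S\'er\'e.
\newblock On the eigenvalues of operators with gaps. Application to Dirac operators.
\newblock {\em Journal of Functional Analysis}, 174(1):208--226, 2000.

\bibitem{DES2}
Jean Dolbeault, Maria~J. Esteban, and \'Eric S\'er\'e.
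\newblock Distinguished self-adjoint extension and eigenvalues of operators with gaps. Application to Dirac-Coulomb operators.
\newblock {\em Journal of Spectral Theory}, 13, 2023. arXiv:2206.11679.

\bibitem{ELS}
Maria~J. Esteban, Mathieu Lewin, and \'Eric S\'er\'e.
\newblock Domains for Dirac-Coulomb min-max levels.
\newblock {\em Revista Matem\'atica Iberoamericana}, 35(3):877--924, 2019.

\bibitem{ELS1}
Maria~J. Esteban, Mathieu Lewin, and \'Eric S\'er\'e.
\newblock Dirac-Coulomb operators with general charge distribution I. Distinguished extension and min-max formulas.
\newblock {\em Annales Henri Lebesgue}, 4:1421--1456, 2021.

\bibitem{ELS2}
Maria~J. Esteban, Mathieu Lewin, and \'Eric S\'er\'e.
\newblock Dirac-Coulomb operators with general charge distribution II. The lowest eigenvalue.
\newblock {\em Proceedings of the London Mathematical Society}, 123, 2021. arXiv:2003.04051.

\bibitem{ES}
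Maria~J. Esteban and \'Eric S\'er\'e.
\newblock Existence and multiplicity of solutions for linear and nonlinear Dirac problems.
\newblock In {\em Partial Differential Equations and their Applications}, volume~12 of {\em CRM Proceedings and Lecture Notes}, pages 107--118. American Mathematical Society, 1997.

\bibitem{GS}
Marcel Griesemer and Heinz Siedentop.
\newblock A minimax principle for the eigenvalues in spectral gaps.
\newblock {\em Journal of the London Mathematical Society}, 60(2):490--500, 1999.

\bibitem{Herbst}
Ira~W. Herbst.
\newblock Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$.
\newblock {\em Communications in Mathematical Physics}, 53(3):285--294, 1977.

\bibitem{MM}
Sergey Morozov and David M\"uller.
\newblock On the minimax principle for Coulomb-Dirac operators.
\newblock {\em Mathematische Zeitschrift}, 280:733--747, 2015.

\bibitem{Mueller}
David M\"uller.
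\newblock Minimax principles, Hardy-Dirac inequalities and operator cores for two and three dimensional Coulomb-Dirac operators.
\newblock {\em Documenta Mathematica}, 21, 2016. arXiv:1603.01557.

\bibitem{Nenciu}
Gheorghe Nenciu.
\newblock Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms.
\newblock {\em Communications in Mathematical Physics}, 48(3):235--247, 1976.

\bibitem{SST}
Lukas Schimmer, Jan~Philip Solovej, and Sabiha Tokus.
\newblock Friedrichs extension and min-max principle for operators with a gap.
\newblock {\em Annales Henri Poincar\'e}, 21:327--357, 2020.

\bibitem{Talman}
James~D. Talman.
\newblock Minimax principle for the Dirac equation.
\newblock {\em Physical Review Letters}, 57(9):1091--1094, 1986.

\bibitem{Wuest}
Rainer W\"ust.
\newblock Distinguished self-adjoint extensions of Dirac operators constructed by means of cut-off potentials.
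\newblock {\em Mathematische Zeitschrift}, 141:93--98, 1975.

\end{thebibliography}
\end{document}
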